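# Measuring the Strength of Latent Factors Below the One-Half Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

A latent factor has strength $\alpha$ if it loads on about $N^\alpha$ of $N$ observed series. The standard strength estimators cover only the strongest latent factor, and only when $\alpha>1/2$. We remove both restrictions. We define a rotation-invariant strength profile by a max–min formula, and show that it recovers all exponents of the usual sparse weak factor model. We then estimate the profile in $O(N^2T)$ operations from $T\ge C\log N$ time periods. The exponents may lie anywhere in $(0,1]$, pervasive factors may be present, and the noise may be dependent across both units and time. A matching lower bound shows that order $\log N$ periods are necessary for every $\alpha<1$. For Gaussian white noise we find the exact panel length needed to determine the number of factors. If the weakest factor has loadings of size $\epsilon$, this length is $(1-2\alpha)\epsilon^{-2}\log N$ for $1/4\le\alpha<1/2$ and $2(1-\sqrt\alpha)^2\epsilon^{-2}\log N$ for $\alpha<1/4$.

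## 1 Introduction

Many common shocks reach only a small part of a large panel. Among several thousand stock returns, the market moves nearly every series, an industry shock moves a few hundred, and a regulatory change may move a few dozen. Such differences are summarized by a strength exponent: a factor has strength $\alpha$ when about $N^\alpha$ of the $N$ units load on it. These exponents govern diversification, the convergence rates of principal components, and the validity of standard errors.

When the factors are latent, measuring the exponents meets two obstacles. First, a factor with $\alpha\le 1/2$ contributes no more to a cross-sectional average than the noise does. Second, the loadings are identified only up to rotation, and a rotation that mixes a local factor with a pervasive one destroys its sparsity. Long panels offer a way around both obstacles through sample eigenvalues. That route is unavailable in the common situation where $T$ is much smaller than $N$.

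This leaves an open question. Can the strengths of all latent factors, including those at or below one half, be estimated from a short panel, and how short may the panel be? We answer this question for loadings of non-negligible size and sub-Gaussian noise.

### 1.1 Closely Related Work

Chudik, Pesaran and Tosetti (2011) classify factors by their strength. Bailey, Kapetanios and Pesaran (2016) estimate the largest exponent from the variance of cross-sectional averages, which identifies it only when it exceeds $1/2$. Bailey, Kapetanios and Pesaran (2021) count statistically significant loadings. Their method handles several observed factors, but for latent factors it is again limited to the strongest one with $\alpha>1/2$.

A second line of work uses principal components. Onatski (2012) shows that they can be inconsistent for weak factors. Bai and Ng (2023) prove consistency for positive exponents when $N^{1-\alpha}/T\to0$, where $\alpha$ is the smallest exponent. Freyaldenhoven (2022) counts the factors that affect more than about $\sqrt N$ units. Uematsu and Yamagata (2023) and Wei and Zhang (2023) estimate several exponents from sparse estimates of the loadings. They take $T$ polynomial in $N$, restrict the admissible exponents, and impose sparsity in a normalized rotation.

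Sparse principal component analysis is also relevant. For a single factor and white noise, the sufficiency of order $\log N$ periods is implicit in Johnstone and Lu (2009) and Berthet and Rigollet (2013). Cai, Ma and Wu (2015) determine the rank of a spiked covariance matrix whose spikes share a small support. A common small support does not exist when one factor is pervasive. Finally, the boundary in our sharp result is the sparse mixture boundary of Ingster (1997) and Donoho and Jin (2004). In our setting their problem corresponds to one observed factor.

### 1.2 Contributions

First, we define strength without choosing a rotation. The $j$-th strength is the largest $n$ for which some $j$-dimensional space of factors has every one of its members affecting at least $n$ units. This is a counting analogue of the Courant–Fischer formula, and it reproduces the conventional exponents.

Second, we estimate all these strengths from $T\ge C\log N$ periods in $O(N^2T)$ operations. The guarantee for the profile needs no sparsity, orthogonality or separation condition. The algorithm repeatedly projects the data onto the orthogonal complement of the directions found so far. Removing strong factors in order to see weak ones goes back at least to Lam and Yao (2012), and our selection rule is a form of covariance thresholding (Bickel and Levina, 2008). Unlike a two-step procedure, our argument never requires an individual factor to be estimated accurately.

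Third, we show that the logarithmic panel length is optimal. Under general noise it is necessary for every $\alpha<1$, so the value $1/2$ plays no special role. Under Gaussian white noise we find the sharp constant for determining the number of factors. The constant vanishes at $\alpha=1/2$, which explains where the barrier comes from.

### 1.3 Organization and Notation

Section 2 presents the model and the estimators, Section 3 states their properties, and Section 4 concludes. All proofs are in the Supplementary Material at the end.

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The orthogonal projection onto a subspace $H$ is $P_H$, and $P_H^\perp=I-P_H$. For vectors $w_1,\dots,w_N\in\mathbb R^T$, a unit vector $v$ and $h>0$, let
$$K_w(v,h)=\#\{i:|\langle w_i,v\rangle|>h\}.$$
The letters $c$ and $C$ denote positive constants that may change between occurrences.

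## 2 Model Setup and Methodology

We observe
$$x_{it}=\lambda_i^\top f_t+u_{it},\qquad i\le N,\quad t\le T.\tag{2.1}$$
Let $x_i,u_i\in\mathbb R^T$ be the series of unit $i$, and let $F$ have rows $f_t^\top$. Put
$$y_i=x_i/\sqrt T,\qquad \theta_i=F\lambda_i/\sqrt T,\qquad e_i=u_i/\sqrt T,$$
so that $y_i=\theta_i+e_i$. The factor space is $S=\operatorname{span}\{\theta_1,\dots,\theta_N\}$, and the number of factors is $r=\dim S$. All probabilities are conditional on the common component, so the dynamics of the factors are unrestricted.

**Assumption 1.** We have $r\le\bar r$ for a known integer $\bar r\geq1$, and $\max_i\|\theta_i\|\le1$. The matrix $U=(u_{it})$ satisfies
$$\mathbb E\exp\{\operatorname{tr}(A^\top U)\}\le\exp(\|A\|_F^2/2)\quad\text{for all }A\in\mathbb R^{N\times T}.$$

The constants equal to one only fix the unit of measurement. The noise condition holds when $\operatorname{vec}(U)=B\xi$, where $\|B\|\le1$ and $\xi$ has independent standard normal or Rademacher entries. It therefore allows heteroskedasticity and unknown weak dependence in both directions.

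**Definition 2.1.** The *strength profile* at resolution $\epsilon>0$ is
$$n_j(\epsilon)=\max_{\substack{V\subset\mathbb R^T\\ \dim V=j}}\ \min_{\substack{v\in V\\ \|v\|=1}}K_\theta(v,\epsilon),\qquad j=1,2,\dots,\tag{2.2}$$
with $n_j(\epsilon)=0$ for $j>T$.

The profile depends only on the common component, so rotations do not affect it. If $j>r$, every $V$ in (2.2) contains a unit vector orthogonal to $S$, and hence $n_j(\epsilon)=0$. If $r=1$, then $n_1(\epsilon)$ is the number of units with $\|\theta_i\|>\epsilon$. Some resolution is unavoidable, because arbitrarily small loadings cannot be distinguished from zero.

The next assumption describes the conventional sparse weak factor model. We use it only to translate the profile into exponents.

**Assumption 2.** In some representation (2.1) with $r$ factors, the columns of $\Lambda=(\lambda_1,\dots,\lambda_N)^\top$ have $s_1\ge\dots\ge s_r\ge1$ nonzero entries, and $\max_i\|\lambda_i\|\le1$. For some $c_0\in(0,1]$,
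$$c_0I\preceq F^\top F/T\preceq I,\qquad \|\Lambda a\|^2\ge c_0\sum_{k=1}^r s_ka_k^2\quad\text{for all }a\in\mathbb R^r.$$

Factor $j$ has exponent $\alpha_j$ if $s_j\asymp N^{\alpha_j}$. The supports may overlap, the factors may be correlated, and exponents may coincide.

### 2.1 Estimation for the factor space

We first look for a subspace $H$ of bounded dimension that nearly contains all but a bounded number of the $\theta_i$. It may have dimension larger than $r$.

**Algorithm 1.** *Input:* $y_1,\dots,y_N$, $\epsilon\in(0,1)$ and $\bar r$. Set $\kappa=\epsilon^2/(192\bar r)$ and $\ell_0=144/\kappa^2$.

1. Start with $H=\{0\}$.
2. Compute $\tilde y_i=P_H^\perp y_i$ for all $i$. Call unit $i$ a *hub* if $\tilde y_i\ne0$ and $K_y(\tilde y_i/\|\tilde y_i\|,\kappa)>\ell_0$.
3. If a hub $i$ exists and $\dim H<4\bar r/\kappa^2$, replace $H$ by $H+\operatorname{span}\{\tilde y_i\}$ and return to Step 2. Otherwise output $H$.

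The residual of a hub is noisy, but it must contain a definite amount of signal. Only boundedly many orthogonal directions can do so. Conversely, if many units still have a large residual signal, one of them is a hub.

### 2.2 Estimation for the strengths and the number of factors

For $j\le\min(\bar r,\dim H)$, let $\mathcal O_j$ be a finite set of linear isometries $\mathbb R^j\to H$ that is $\epsilon/24$-dense in spectral norm among all such isometries. Let $\mathcal A_j$ be a finite $\epsilon/24$-dense subset of the unit sphere of $\mathbb R^j$. Define
$$\hat n_j=\max_{O\in\mathcal O_j}\min_{a\in\mathcal A_j}K_y(Oa,\epsilon),\tag{2.3}$$
and put $\hat n_j=0$ if $j>\dim H$. The estimated exponents and number of factors are
$$\hat\alpha_j=\frac{\log\max(\hat n_j,1)}{\log N},\qquad \hat r=\#\{j\le\bar r:\hat n_j>576\epsilon^{-2}\}.\tag{2.4}$$

**Remark 2.1.** For fixed $\epsilon$ and $\bar r$, Algorithm 1 makes a bounded number of passes, each costing $O(N^2T)$ operations. The two grids can be chosen of bounded size. The total cost is therefore $O(N^2T)$.

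### 2.3 A refinement for Gaussian white noise

If the $u_{it}$ are independent $N(0,1)$ variables, we can lower the threshold and subtract the expected number of false exceedances. Let $Z\sim N(0,1)$ and put
$$\mu=\epsilon\sqrt T,\qquad t=\min\{2\mu,\sqrt{2\log N}\},\qquad g(z)=\mathbb P(|Z+z|>t),\qquad b=Ng(0).$$
Write $Q(v)=K_x(v,t)$. Let $\tilde r$ be the largest $j\le\min(\bar r,T)$ such that
$$\max_{\dim V=j}\ \min_{v\in V,\ \|v\|=1}Q(v)>b+(\log N)^3\sqrt{1+b},\tag{2.5}$$
with $\tilde r=0$ if there is none. For a one-factor model whose nonzero loadings all have size $\epsilon$, define also
$$\tilde s=\frac{\max_{\|v\|=1}Q(v)-b}{g(\mu)-g(0)}.$$
These two estimators serve to locate the statistical threshold. We do not claim that they can be computed in polynomial time.

## 3 Asymptotic Properties

We begin with identification.

**Theorem 3.1.** *Under Assumption 2 with $r\le\bar r$, there are $\epsilon_0,c_1>0$, depending only on $c_0$ and $\bar r$, such that*
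$$c_1s_j\le n_j(\epsilon)\le\bar r s_j\qquad\text{for all }j\le r\text{ and }0<\epsilon\le\epsilon_0.$$

Thus the common component determines every exponent, however small. The next theorem shows that the profile can be estimated, whether or not Assumption 2 holds.

**Theorem 3.2.** *Let Assumption 1 hold, with $N\ge2$ and $\epsilon\in(0,1)$. There is an absolute constant $C$ with the following properties.*

*(i) If $T\ge C\bar r^2\epsilon^{-4}\log N$, then with probability at least $1-1/N$,*
$$n_j(2\epsilon)-C\bar r^3\epsilon^{-6}\ \le\ \hat n_j\ \le\ n_j(\epsilon/2)+576\epsilon^{-2}\qquad\text{for all }j\le\bar r.$$

*(ii) If (2.3) is computed with $H=\mathbb R^T$, then $T\ge C\epsilon^{-2}\log N$ suffices, and both additive terms may be taken to be $576\epsilon^{-2}$.*

The additive errors do not grow with $N$ or with the strengths of the other factors. In particular, if $n_j(2\epsilon)=n_j(\epsilon/2)$, the $j$-th strength is recovered up to a bounded number of units. The two theorems together give the main result.

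**Corollary 3.1.** *Let Assumptions 1 and 2 hold with $c_0$ and $\bar r$ fixed. Suppose that $s_j\asymp N^{\alpha_j}$, where $1\ge\alpha_1\ge\dots\ge\alpha_r>0$. Fix $0<\epsilon\le\epsilon_0/2$. If $T\ge C\bar r^2\epsilon^{-4}\log N$, then for all large $N$, with probability at least $1-1/N$,*
$$\hat r=r\qquad\text{and}\qquad \max_{j\le r}|\hat\alpha_j-\alpha_j|=O(1/\log N).$$

The rate $1/\log N$ is the precision to which $s_j\asymp N^{\alpha_j}$ specifies the exponent. The corollary covers, for example, a factor of strength $0.1$ in the presence of a pervasive factor.

We next show that the panel cannot be shorter.

**Theorem 3.3.** *Fix $\alpha\in(0,1)$ and $\epsilon\in(0,1/2]$, and suppose that*
$$T\le\frac{(1-\alpha)\log N}{17\epsilon^2}.$$
*Under Assumption 1, consider testing $r=0$ against the alternative that $r=1$, that between $N^\alpha$ and $3N^\alpha$ of the $\theta_i$ have norm $2\epsilon$, and that the others vanish. For every test, the two worst-case error probabilities sum to at least $1-o(1)$.*

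The alternative satisfies Assumption 2. Hence the order $\log N$ in Corollary 3.1 is optimal, and so is the factor $\epsilon^{-2}$ in the panel length of Theorem 3.2(ii).

For Gaussian white noise we can determine the constant. Define
$$\rho(\alpha)=\begin{cases}2(1-\sqrt\alpha)^2,&0<\alpha<1/4,\\ 1-2\alpha,&1/4\le\alpha\le1.\end{cases}$$
Let $\mathcal P_N(\alpha,\epsilon)$ be the class of models that satisfy Assumption 1, have independent $N(0,1)$ errors, and have either $r=0$ or $n_r(\epsilon)\ge N^\alpha$.

**Theorem 3.4.** *Fix $\alpha,\epsilon\in(0,1)$ and $\bar r$, and let $T/\log N\to\tau\in[0,\infty)$.*

*(i) If $\epsilon^2\tau>\rho(\alpha)$, then $\mathbb P(\tilde r=r)\to1$ uniformly over $\mathcal P_N(\alpha,\epsilon)$.*

*(ii) Suppose that $\epsilon^2\tau>\rho(\alpha)$, the errors are independent $N(0,1)$, and $r=1$. If exactly $s\ge N^\alpha$ of the $\theta_i$ have norm $\epsilon$ and the others vanish, then $\tilde s/s\to1$ in probability.*

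*(iii) If $\epsilon^2\tau<\rho(\alpha)$, then every test of $r=0$ against $r=1$ in $\mathcal P_N(\alpha,\epsilon)$ has worst-case error probabilities summing to at least $1-o(1)$. The same holds against the alternatives in (ii). Both statements remain true if the candidate factor is observed.*

At this scale there is no cost to the factor being latent, or to the presence of other latent factors. For $\alpha>1/2$ we have $\rho(\alpha)<0$, and a bounded $T$ suffices. For $\alpha<1/2$ the required length is $\rho(\alpha)\epsilon^{-2}\log N$. So under white noise, one half is the point where the required panel length changes from bounded to logarithmic.

## 4 Conclusion

All strength exponents of a sparse weak factor model are identified and can be estimated in $O(N^2T)$ operations from order $\log N$ periods, and this order is necessary. Under Gaussian white noise, the number of latent factors can be determined down to the boundary that applies to one observed factor.

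The results are theoretical. The constants in Algorithm 1 are conservative, and we have not studied its numerical performance. We obtain the sharp constant for counting factors in general, but for estimating a strength only in the one-factor case with loadings of equal known size. It also remains open whether an efficient method can improve the factor $\epsilon^{-4}$ in Theorem 3.2(i).

## Supplementary Material

### A. Proof of Theorem 3.1

For $v\in\mathbb R^T$ write $a=F^\top v/\sqrt T$, so that $\langle\theta_i,v\rangle=\lambda_i^\top a$.

*Upper bound.* Every $j$-dimensional $V$ contains a unit vector with $a_1=\dots=a_{j-1}=0$. For this vector, $\lambda_i^\top a\ne0$ for at most $s_j+\dots+s_r\le\bar rs_j$ units.

*Lower bound.* The map $v\mapsto a$ is a bijection from $S$ to $\mathbb R^r$, and $c_0\le\|a\|^2\le1$ for unit $v\in S$. Let
$$V=\{v\in S:a_{j+1}=\dots=a_r=0\},$$
which has dimension $j$. Put
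$$\beta=\sqrt{c_0/(2\bar r)},\qquad \gamma=\beta/4,\qquad a_*=\gamma^{\bar r}\sqrt{c_0/\bar r}.$$

Fix a unit $v\in V$, and choose $k\le j$ to maximize $\gamma^k|a_k|$. Since $\max_l|a_l|\ge\sqrt{c_0/\bar r}$, we have $|a_k|\ge a_*$. We also have $|a_l|\le\gamma^{k-l}|a_k|$ for $l<k$. Split $a=a'+a''$, where $a''$ keeps the coordinates $l<k$. Then
$$\|a''\|\le2\gamma|a_k|=\beta|a_k|/2.$$

The vector $\Lambda a'$ has at most $\bar rs_k$ nonzero entries, each of absolute value at most one. Let $m$ be the number of its entries that exceed $\beta|a_k|$ in absolute value. By Assumption 2,
$$c_0s_ka_k^2\le\|\Lambda a'\|^2\le m+\bar rs_k\beta^2a_k^2=m+\tfrac12c_0s_ka_k^2 .$$
Since $s_k\ge s_j$, this gives $m\ge c_0a_*^2s_j/2$. Each of these $m$ units satisfies
$$|\lambda_i^\top a|>\beta|a_k|-\|a''\|\ge\beta a_*/2.$$
The theorem follows with $\epsilon_0=\beta a_*/2$ and $c_1=c_0a_*^2/2$. ∎

### B. Proof of Theorem 3.2 and Corollary 3.1

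For $B\subset\{1,\dots,N\}$, let $U_B$, $E_B$, $\Theta_B$ and $Y_B$ be the matrices with columns $u_i$, $e_i$, $\theta_i$ and $y_i$, $i\in B$. Put $\delta^2=42\log(eN)/T$.

**Lemma B.1.** *With probability at least $1-1/N$,*
$$\|E_B\|^2\le18+|B|\delta^2\quad\text{for all }B.\tag{B.1}$$
*On this event, for every unit vector $v$ and every $h>0$ with $h^2\ge2\delta^2$,*
$$K_e(v,h)\le36/h^2.\tag{B.2}$$

*Proof.* Let $|B|=m\geq1$. The unit spheres of $\mathbb R^T$ and $\mathbb R^m$ have $1/4$-nets of sizes at most $9^T$ and $9^m$. The norm $\|U_B\|$ is at most twice the maximum of $v^\top U_Bw$ over these nets (Vershynin, 2018, Sections 4.2 and 4.4). By Assumption 1, each such form exceeds $z$ with probability at most $e^{-z^2/2}$. Take
$$z^2=2(T+m)\log9+6m\log(eN/m).$$
There are at most $(eN/m)^m$ sets of size $m$. So the probability that $\|U_B\|>2z$ for one of them is at most $(eN/m)^{-2m}$. This is at most $(eN)^{-2}$, because $m\log(eN/m)$ increases on $[1,N]$. Summing over $m$ and using $4z^2\le18T+42m\log(eN)$ gives (B.1).

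For (B.2), apply (B.1) to $B=\{i:|\langle e_i,v\rangle|>h\}$. This gives $|B|h^2\le18+|B|h^2/2$. ∎

The rest of this section is deterministic on the event (B.1). Since (B.2) holds for all $v$ at once, it applies to directions chosen from the data. For part (i), take $C$ large enough that $\delta^2\le\kappa^2/8$. For part (ii), take it large enough that $\delta^2\le\epsilon^2/32$. In both cases
$$\max_i\|y_i\|\le1+\sqrt{19}<6,\qquad K_e(v,\epsilon/4)\le576\epsilon^{-2}\quad\text{for all unit }v.\tag{B.3}$$

**Lemma B.2.** *In the setting of part (i), Algorithm 1 stops with no hub remaining. Its output satisfies*
$$\#\{i:\|P_H^\perp\theta_i\|>\epsilon/2\}\le m_0:=1152\,\bar r\ell_0\epsilon^{-2}.$$

*Proof.* Let $v$ be the normalized residual of a hub. More than $\ell_0$ units have $|\langle y_l,v\rangle|>\kappa$. By (B.2), at most $144/\kappa^2=\ell_0$ units have $|\langle e_l,v\rangle|>\kappa/2$. Hence $|\langle\theta_l,v\rangle|>\kappa/2$ for some $l$. Since $\theta_l\in S$ and $\|\theta_l\|\le1$, it follows that $\|P_Sv\|>\kappa/2$.

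If $r=0$ there is therefore no hub, and the lemma is immediate. Let $r\ge1$. The directions $v_1,\dots,v_D$ added up to any stage are orthonormal, so for $D\geq 1$,
$$D\kappa^2/4<\sum_{d=1}^D\|P_Sv_d\|^2\le\operatorname{tr}P_S=r .$$
Thus the dimension cap is never reached, and the algorithm stops because no hub remains.

Now let $B=\{i:\|P_H^\perp\theta_i\|>\epsilon/2\}$ and $m=|B|$. If $m<576r\epsilon^{-2}$ we are done. Otherwise (B.1) and $\delta^2\le\epsilon^2/(32r)$ give
$$\|E_B\|^2\le m\epsilon^2/(16r).$$
The matrix $P_H^\perp\Theta_B$ has rank at most $r$ and squared Frobenius norm at least $m\epsilon^2/4$. Hence $\|P_H^\perp\Theta_B\|^2\ge m\epsilon^2/(4r)$. By the triangle inequality, the Gram matrix $G=(\langle\tilde y_i,\tilde y_l\rangle)_{i,l\in B}$ satisfies
$$\|G\|=\|P_H^\perp Y_B\|^2\ge\frac{m\epsilon^2}{16r}\ge\frac{m\epsilon^2}{16\bar r}.\tag{B.4}$$

On the other hand, $G_{il}=\langle\tilde y_i,y_l\rangle$, and no unit is a hub. By (B.3), each row of $G$ therefore has at most $\ell_0$ entries exceeding $6\kappa$ in absolute value, and no entry exceeds $36$. The spectral norm of a symmetric matrix is at most its largest absolute row sum, so
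$$\|G\|\le36\ell_0+6\kappa m=36\ell_0+\frac{m\epsilon^2}{32\bar r}.$$
Comparing this with (B.4) gives $m\le m_0$. ∎

In part (ii) we have $P_H^\perp=0$, so the displayed bound of Lemma B.2 holds with $m_0=0$. We can now treat both parts together.

*Upper bound.* If $j>\dim H$ there is nothing to prove. Otherwise fix $O\in\mathcal O_j$. By (2.2), some unit $a^*\in\mathbb R^j$ satisfies $K_\theta(Oa^*,\epsilon/2)\le n_j(\epsilon/2)$. Choose $a\in\mathcal A_j$ within $\epsilon/24$ of $a^*$. By (B.3),
$$|\langle y_i,Oa\rangle|\le|\langle\theta_i,Oa^*\rangle|+|\langle e_i,Oa^*\rangle|+\epsilon/4 .$$
Hence $K_y(Oa,\epsilon)\le n_j(\epsilon/2)+576\epsilon^{-2}$. Since $O$ was arbitrary, the upper bound follows.

*Lower bound.* We may assume that $n_j(2\epsilon)>m_0$. Let $V$ attain the maximum defining $n_j(2\epsilon)$. For a unit $v\in V$,
$$\langle\theta_i,P_Hv\rangle=\langle\theta_i,v\rangle-\langle P_H^\perp\theta_i,v\rangle .$$
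By Lemma B.2, the left side exceeds $3\epsilon/2$ in absolute value for at least $n_j(2\epsilon)-m_0>0$ units. In particular $P_Hv\ne0$, so $V'=P_HV$ has dimension $j$. Normalizing $P_Hv$ can only increase the absolute inner products. Therefore
$$K_\theta(v',3\epsilon/2)\ge n_j(2\epsilon)-m_0\quad\text{for every unit }v'\in V'.$$

Let $O^*$ be an isometry from $\mathbb R^j$ onto $V'$, and choose $O\in\mathcal O_j$ within $\epsilon/24$ of it. For every unit $a$,
$$|\langle y_i,Oa\rangle|\ge|\langle\theta_i,O^*a\rangle|-|\langle e_i,O^*a\rangle|-\epsilon/4 .$$
Together with (B.3), this gives
$$\hat n_j\ge n_j(2\epsilon)-m_0-576\epsilon^{-2}.$$
In part (i) we have $m_0\le C\bar r^3\epsilon^{-6}$, which completes the proof of Theorem 3.2. ∎

*Proof of Corollary 3.1.* For $j\le r$, Theorems 3.1 and 3.2 give
$$c_1s_j-O(1)\le\hat n_j\le\bar rs_j+O(1).$$
Hence $\hat n_j\asymp N^{\alpha_j}\to\infty$. For $j>r$ we have $n_j(\epsilon/2)=0$, so $\hat n_j\le576\epsilon^{-2}$. Both claims now follow from (2.4). ∎

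### C. Proof of Theorem 3.3

We construct one distribution of the data that can be read under either hypothesis.

Let $\pi=2N^{\alpha-1}$ and $\ell=\log(1/\pi)$. For large $N$ we have $\ell\ge1$ and $16\epsilon^2T\le\ell$. We first show that
$$1-\pi+\pi\cosh z\le e^{z^2/\ell}\qquad\text{for all }z\in\mathbb R.\tag{C.1}$$
If $|z|\ge\ell$, the left side is at most $e^{|z|}\le e^{z^2/\ell}$. If $|z|<\ell$, we use that $(\cosh z-1)/z^2$ increases with $|z|$, which gives
$$\pi(\cosh z-1)\le\pi z^2\ell^{-2}(\cosh\ell-1)\le z^2/\ell .$$
This proves (C.1).

Fix $f\in\mathbb R^T$ with $\|f\|^2=T$. Let the $\xi_i$ be independent, equal to $\pm1$ with probability $\pi/2$ each and to zero otherwise. Let the $z_i\sim N(0,I_T)$ be independent of each other and of the $\xi_i$. Set
$$x_i=2\epsilon\xi_if+z_i/\sqrt2 .$$
By (C.1), for every $a\in\mathbb R^T$,
$$\mathbb Ee^{\langle a,x_i\rangle}\le\exp\{\|a\|^2/4+4\epsilon^2T\|a\|^2/\ell\}\le e^{\|a\|^2/2}.$$
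The $x_i$ are independent, so the data themselves satisfy the noise condition of Assumption 1. They therefore follow a null model with $r=0$.

Conditionally on $(\xi_i)$, the same data follow a one-factor model with noise $z_i/\sqrt2$ and $\|\theta_i\|=2\epsilon|\xi_i|$. By Chebyshev's inequality, the number of nonzero $\xi_i$ lies in $[N^\alpha,3N^\alpha]$ with probability tending to one. Thus a null distribution is within $o(1)$ in total variation of a mixture of alternatives. ∎

### D. Proof of Theorem 3.4

Let
$$\bar Q(v)=\mathbb EQ(v)=\sum_ig\big(\sqrt T\langle\theta_i,v\rangle\big).$$
The function $g$ is even and increases with $|z|$. Hence $\bar Q(v)\ge b$, with equality when $v\perp S$.

**Lemma D.1.** *With probability tending to one, uniformly over all $\theta_i$ with $\|\theta_i\|\le1$,*
$$|Q(v)-\bar Q(v)|\le C(\log N)^2\sqrt{1+\bar Q(v)}\quad\text{for all unit }v.$$

*Proof.* Since $T=O(\log N)$, the unit sphere has an $N^{-3}$-net of size at most $(3N^3)^T=\exp\{O(\log^2N)\}$. At a net point $v'$, each of the two counts $K_x(v',t\pm N^{-2})$ is a sum of independent indicators. By Bernstein's inequality, such a sum with mean $M$ deviates from $M$ by more than $\sqrt{2Mz}+z$ with probability at most $2e^{-z}$. Take $z=C\log^2N$ and apply a union bound.

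With probability tending to one, $\max_i\|x_i\|\le N$. On this event, if $v'$ is the net point nearest to $v$,
$$K_x(v',t+N^{-2})\le Q(v)\le K_x(v',t-N^{-2}).$$
The probability $\mathbb P(|Z+z|>t)$ is 1-Lipschitz in each of $z$ and $t$. So the means of the two outer counts differ from $\bar Q(v)$ by at most $N(N^{-2}+\sqrt TN^{-3})\le1$ for large $N$. The lemma follows. ∎

**Lemma D.2.** *If $\epsilon^2\tau>\rho(\alpha)$, then for some $c>0$ and all large $N$,*
$$N^\alpha\{g(\mu)-g(0)\}\ge N^c\sqrt{1+b}.$$

*Proof.* Put $\nu=\epsilon^2\tau/2$ and $q=\min(4\nu,1)$. Then $\mu^2/(2\log N)\to\nu$ and $t^2/(2\log N)\to q$. Gaussian tail bounds give
$$g(0)=N^{-q+o(1)},\qquad g(\mu)=N^{-(\sqrt q-\sqrt\nu)_+^2+o(1)}.$$

If $\nu>0$, then $g(0)/g(\mu)\to0$. If $\nu=0$, then $t=2\mu$ for large $N$. In that case the ratio $g(0)/g(\mu)$ is a continuous function of $\mu\ge\epsilon$ that is less than one and tends to zero at infinity, so it is bounded away from one. In both cases it suffices to show that
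$$\alpha-(\sqrt q-\sqrt\nu)_+^2>(1-q)/2 .\tag{D.1}$$

If $\nu\le1/4$, then (D.1) reads $2\nu>1-2\alpha$. This follows from $2\nu>\rho(\alpha)$, because
$$2(1-\sqrt\alpha)^2-(1-2\alpha)=(1-2\sqrt\alpha)^2\ge0.$$
If $\nu>1/4$, then (D.1) reads $\sqrt\nu>1-\sqrt\alpha$. This is automatic for $\alpha\ge1/4$, and it is the hypothesis for $\alpha<1/4$. ∎

*Proof of (i).* Work on the event of Lemma D.1. A subspace of dimension greater than $r$ contains a unit vector $v\perp S$. For this vector,
$$Q(v)\le b+C(\log N)^2\sqrt{1+b},$$
so (2.5) fails for $j>r$ when $N$ is large.

If $r\ge1$, let $V$ attain $n_r(\epsilon)\ge N^\alpha$. By Lemma D.2, every unit $v\in V$ satisfies
$$\Delta_v:=\bar Q(v)-b\ge N^\alpha\{g(\mu)-g(0)\}\ge N^c\sqrt{1+b}.$$
Hence
$$Q(v)-b\ge\Delta_v-C(\log N)^2\big(\sqrt{1+b}+\sqrt{\Delta_v}\big)\ge\Delta_v/2 ,$$
and (2.5) holds for $j=r$.

*Proof of (ii).* Put $\Delta=s\{g(\mu)-g(0)\}$. Then $\max_v\bar Q(v)=b+\Delta$, attained at the unit vectors of $S$. By Lemma D.2, $\Delta\ge N^c\sqrt{1+b}$. Lemma D.1 then gives $\max_vQ(v)=b+\Delta(1+o(1))$ with probability tending to one.

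*Proof of (iii).* The hypothesis forces $\alpha<1/2$. Choose $\epsilon'\in[\epsilon,1]$ such that $\nu'=\epsilon'^2\tau/2<\rho(\alpha)/2$. We take $\epsilon'>\epsilon$ for the class $\mathcal P_N(\alpha,\epsilon)$, and $\epsilon'=\epsilon$ for the alternatives in (ii).

Fix a known $f$ with $\|f\|^2=T$. Let $x_i=\epsilon'\xi_if+u_i$, where the $\xi_i$ are independent Bernoulli variables with mean $\pi=2N^{\alpha-1}$. With probability tending to one, at least $N^\alpha$ of them equal one, and the conditional model then belongs to the alternative. It remains to show that this mixture is close to pure noise.

Put $\mu'=\epsilon'\sqrt T$. For one unit, the likelihood ratio against pure noise is
$$R=1-\pi+\pi L,\qquad L=\exp(\mu'Z-\mu'^2/2),\qquad Z=\langle x_i,f\rangle/\sqrt T .$$
For every $p\in[1,2]$,
$$(\sqrt R-1)^2\le\min\{|R-1|,(R-1)^2\}\le|R-1|^p\le\pi^p(L^p+1).$$
Under the null, $\mathbb EL^p=\exp\{p(p-1)\mu'^2/2\}\ge1$. Squared Hellinger distance is subadditive over independent units. For the whole panel it is therefore at most
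$$2N\pi^p\,\mathbb EL^p=N^{\,1-p(1-\alpha)+p(p-1)\nu'+o(1)} .$$

If $\alpha\ge1/4$, take $p=2$. The limiting exponent is $2\alpha-1+2\nu'<0$. If $\alpha<1/4$, take $p=1/(1-\sqrt\alpha)\in(1,2)$. The limiting exponent is
$$\sqrt\alpha\left\{\frac{\nu'}{(1-\sqrt\alpha)^2}-1\right\}<0 .$$
In both cases the Hellinger distance tends to zero, and hence so does the total variation distance. ∎
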